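\documentclass{article}

\usepackage[a4paper,margin=80pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\aps}{\mathrm{APS}}
\newcommand{\rk}{\operatorname{rk}}

\title{Best-of-Both-Worlds Maximin Shares for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible chores to $n$ agents with
additive costs. We show that there is always a lottery that is proportional ex
ante and in which no agent ever pays more than $(4n-1)/(3n)<4/3$ times her
anyprice share, and hence her maximin share. This improves on the $8/5$
guarantee of Feige and Huang, and passes the barrier of $3/2$ that they proved
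for picking sequences. It also matches the best anyprice share guarantee known
without any ex-ante requirement. In addition, every outcome of the lottery is
proportional up to any chore (PROPX). The lottery uses at most $n$ allocations
and can be computed in polynomial time. Our proof is a lone divider argument in
which a new divider is selected for every chore. Finally, we apply the approach
under an arbitrary matroid constraint, and obtain an ex-ante proportional
lottery over complete $3$-approximate maximin share allocations.
\end{abstract}

\section{Introduction}

Many division problems concern burdens. Night shifts must be covered by the
doctors of a ward, courses taught by the members of a department and housework
done by the people who share a flat. The oldest standard for such a division is
\emph{proportionality} \cite{Steinhaus}: none of the $n$ agents should carry
more than $1/n$ of the total, as measured by her own costs. When the chores are
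indivisible this is too much to ask, since even a single chore has to be done by
someone.

One response is to weaken the standard. The \emph{maximin share} (MMS) of Budish
\cite{Budish} is the cost an agent can secure by splitting the chores into $n$
bundles and taking the worst one. The \emph{anyprice share} (APS) of Babaioff,
Ezra and Feige \cite{APS} is a more demanding relative of it. Neither share can
always be met \cite{ARSW}, but both can be approximated well. Barman and
Krishnamurthy \cite{BK} obtained the factor $(4n-1)/(3n)$ for the MMS. Feige and
Huang \cite{FH} extended this bound to the APS, and the factor for the MMS has
since been lowered to $11/9$ \cite{HL} and $13/11$ \cite{HS}. One can also
always achieve \emph{proportionality up to any chore} (PROPX), which allows an
agent to exceed her proportional share only by the cost of her cheapest chore
\cite{Moulin,LLW}.

Another response is to randomise. Handing all the chores to a random agent is
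proportional in expectation, though each outcome is as unfair as can be. Work on
\emph{best-of-both-worlds} fairness \cite{AFSV,BEF} asks for a lottery that is
exactly fair \emph{ex ante} and approximately fair \emph{ex post}, i.e., in each
of its outcomes.

For chores, the known lotteries are considerably less fair ex post than the
known deterministic allocations. Babaioff, Ezra and Feige \cite{BEF} combined
ex-ante proportionality with a factor of $5/3$, using a picking sequence of
Aziz, Li and Wu \cite{ALW}. Feige and Huang \cite{FH} improved the factor to
$8/5$, and gave computer-assisted evidence for $1.543$. In both cases, the
ex-ante guarantee comes from assigning the agents at random to the roles in a
fixed picking sequence. This method cannot close the gap, as no picking sequence
has a factor below $3/2$ when $n$ is large \cite{FH}. The better deterministic
algorithms decide who gets which bundle by looking at the costs, so their
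bundles cannot simply be shuffled.

In this paper, we ask whether the guarantees of $4/3$ and PROPX are compatible
with ex-ante proportionality. We show that they are, simultaneously and for any
number of agents.

\subsection{Contributions}

Our main result is an ex-ante proportional lottery in which every outcome is a
$(4n-1)/(3n)$-approximate APS allocation and is PROPX
(Theorem~\ref{thr:existence}). In fact, each agent either receives a bundle
within her proportional share, or satisfies \emph{epistemic EFX} \cite{CGRSV}.
To our knowledge, this is the first ex-ante proportional lottery for any number
of agents with a factor below $3/2$, and the first that is PROPX ex post. For
the APS, the factor equals the best deterministic one we know of. For the MMS, a
gap to the deterministic $13/11$ remains. In Section~\ref{sec:computation}, we
show how to compute the lottery in polynomial time. Table~\ref{tab:results}
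summarises the results.

\begin{table}
\centering
\begin{tabular}{llll}
\toprule
\textbf{Constraint} & \textbf{Ex Ante} & \textbf{Ex Post} & \textbf{Source}\\
\midrule
None & --- & $\frac{4n-1}{3n}$-APS & \cite{BK,FH}\\[2pt]
None & proportional & $\frac85$-APS & \cite{FH}\\[2pt]
None & proportional & $\frac{4n-1}{3n}$-APS and PROPX &
  Theorems~\ref{thr:existence} and~\ref{thr:poly}\\[2pt]
\midrule
Partition matroid & --- & $2$-MMS & \cite{HH}\\[2pt]
Base-orderable matroid & proportional & $(2-\frac1n)$-MMS &
  Theorem~\ref{thr:matroid}\\[2pt]
Any matroid & proportional & $3$-MMS & Theorem~\ref{thr:matroid}\\
\bottomrule
\end{tabular}
\caption{Guarantees for $n$ agents with additive costs. The last two rows are
existence results.}
\label{tab:results}
\end{table}

The proof builds on Hummel's use of the lone divider method for hereditary set
systems \cite{Hummel}. When the agents there have different but nested set
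systems, he lets the \emph{most restrictive} remaining agent divide. Whatever
she builds is then safe for all the others, and an envy-free matching ensures
that the agents who stay behind are not harmed by the bundles that leave.

We apply this idea to a different kind of restriction. By duality, it suffices
to find, for any scaling of the cost functions, one ex-post fair allocation
whose total cost is at most the sum of the proportional shares. For this purpose
we give each bundle an \emph{allowance}, the amount by which its recipient may
exceed her proportional share. If the allowance of a bundle is the same for all
agents, the total cost can be controlled by a single matching at the end
(Lemma~\ref{lem:matching}). A common allowance must, however, be tolerable to
everyone who might receive the bundle. We therefore let it be set by the
remaining agent who needs the smallest one. This agent may differ from chore to
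chore, so each of our dividers places only one chore.

Finally, in Section~\ref{sec:constraints} we require every bundle to be
independent in a matroid. The results of \cite{Hummel} for such constraints
concern goods, and may leave some of them unallocated. With chores, this is not
an option. We obtain an ex-ante proportional lottery over complete
$3$-approximate MMS allocations for every matroid. We are not aware of an
earlier constant guarantee for this setting, even without the ex-ante
requirement.

\subsection{Additional Related Work}

Aziz, Freeman, Shah and Vaish \cite{AFSV} combined ex-ante envy-freeness with
ex-post envy-freeness up to one item (EF1), and Aziz et al.\ \cite{Mixed}
consider mixtures of goods and chores. For chores, EF1 implies neither PROPX nor
an MMS factor below $2-1/n$. Lin, Wu and Zhou \cite{LWZ} study MMS guarantees
when a sublinear number of chores may be disposed of. In our setting, every
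chore is allocated in every outcome.

Most share-based results for lotteries concern goods. Babaioff, Ezra and Feige
\cite{BEF} give each agent her proportional share ex ante and half of her MMS ex
post. Babaioff and Frosh \cite{BF} obtain $9/10$ of the MMS and epistemic EFX
for three agents, Ezra and Garbuz \cite{EG} give ordinal guarantees for many
agents, and Feige \cite{Feige} treats subadditive valuations. Garg and Sharma
\cite{GS} showed that a natural randomisation of envy-cycle elimination already
fails for three agents.

Our algorithm also borrows from the deterministic algorithms of \cite{BK,LLW}.
Like them, it handles the chores in order of decreasing cost, adds each chore to
a bundle that is cheapest for some agent, and passes bundles along cycles. Our
ex-post analysis follows theirs and that of \cite{FH,CGRSV}. The new parts are
the allowances, the selection of the divider and the bound on the total cost.

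Under constraints, Hummel and Hetland \cite{HH} gave a $2$-approximation for
chores in partition matroids, and Kinoshita and Igarashi \cite{KI} considered
lower quotas. See Cookson and Shah \cite{CS} for the state of EF1 under matroid
constraints.

\section{Preliminaries}

We are given agents $N=\{1,\dots,n\}$ and chores $M=\{1,\dots,m\}$. Agent $i$
has a cost $c_i(j)\ge0$ for each chore $j$, and
$c_i(B)=\sum_{j\in B}c_i(j)$ for a \emph{bundle} $B\subseteq M$. An
\emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$ into $n$ possibly
empty bundles, where $A_i$ goes to agent $i$.

The \emph{proportional share} of $i$ is $p_i=c_i(M)/n$, and we call
\[
    s_i(B)=c_i(B)-p_i
\]
the \emph{excess} of $B$ for $i$. Note that her excesses sum to zero over the
bundles of any allocation. A \emph{lottery} is a probability distribution over
allocations. It is \emph{ex-ante proportional} if
$\mathbb{E}[s_i(A_i)]\le0$ for every $i\in N$.

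The \emph{maximin share} and the \emph{anyprice share} of $i$ are
\[
    \mu_i=\min_{A}\max_{k}c_i(A_k)
    \qquad\text{and}\qquad
    \aps_i=\max_{q}\min\Big\{c_i(B):\sum_{j\in B}q_j\ge\frac1n\Big\}\;,
\]
where $A$ ranges over the allocations and $q$ over the non-negative price
vectors with sum $1$. Choosing prices proportional to the costs, or putting all
of the price on one chore, shows that
\begin{equation}\label{eq:aps}
    p_i\le\aps_i\qquad\text{and}\qquad c_i(j)\le\aps_i\quad\text{for all }j\in M\;.
\end{equation}
Moreover, $\aps_i\le\mu_i$, since every allocation has a bundle of price at
least $1/n$. An allocation is \emph{$\alpha$-approximate APS} if
$c_i(A_i)\le\alpha\aps_i$ for all $i$. It is then also
\emph{$\alpha$-approximate MMS}, i.e., $c_i(A_i)\le\alpha\mu_i$ for all $i$.

An allocation is \emph{PROPX} if $c_i(A_i\setminus\{j\})\le p_i$ for all $i$ and
all $j\in A_i$. Agent $i$ is \emph{EFX-satisfied} if
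$c_i(A_i\setminus\{j\})\le c_i(A_k)$ for all $j\in A_i$ and all $k$. She is
\emph{EEFX-satisfied} (epistemic EFX) if the chores outside $A_i$ can be
redistributed among the other agents so that she becomes EFX-satisfied. Chores
of cost zero are not exempt in these definitions.

We call an allocation \emph{admissible} if, for every agent $i$,
\begin{enumerate}[label=(\arabic*)]
    \item $c_i(A_i)\le\frac{4n-1}{3n}\aps_i$; and
    \item $c_i(A_i)\le p_i$ or $i$ is EEFX-satisfied.
\end{enumerate}
An admissible allocation is PROPX. Indeed, for an EEFX-satisfied agent,
$A_i\setminus\{j\}$ costs no more than any of the $n$ bundles of some
allocation, and thus no more than $p_i$. Note also that admissibility is
unaffected when the costs of an agent are multiplied by a positive number.

\subsection{Ordered Instances}

An instance is \emph{ordered} if $c_i(1)\ge c_i(2)\ge\dots\ge c_i(m)$ for every
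agent. Any instance has an ordered version, in which $c_i'(j)$ is the $j$-th
largest cost of agent $i$. The two have the same shares. The following reduction
is due to Bouveret and Lema\^{\i}tre \cite{BL}, and its use for EEFX to
Caragiannis et al.\ \cite{CGRSV}. We include a proof for the form that we need.

\begin{lemma}\label{lem:ordered}
From an allocation $A'$ for the ordered version of an instance, one can compute
in polynomial time an allocation $A$ for the instance itself with
$c_i(A_i)\le c_i'(A_i')$ for all $i$, such that every agent who is EFX-satisfied
in $A'$ is EEFX-satisfied in $A$.
\end{lemma}

\begin{proof}
For $j=m,m-1,\dots,1$, let the agent $i$ with $j\in A_i'$ pick her cheapest
remaining chore $f(j)$. As $j$ chores remain at that point,
$c_i(f(j))\le c_i'(j)$. This gives the first claim.

Now let $i$ be EFX-satisfied in $A'$. For every $\theta$, the bundle $A_i$ has
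at most as many chores with $c_i\ge\theta$ as $A_i'$ has with $c_i'\ge\theta$.
The reverse therefore holds for their complements, which are of equal size.
Pairing the complements in order of cost gives a bijection
$g:M\setminus A_i'\to M\setminus A_i$ with $c_i(g(j))\ge c_i'(j)$. For
$j\in A_i'$ and $k\ne i$, we get
\[
    c_i(A_i\setminus\{f(j)\})\le c_i'(A_i'\setminus\{j\})\le c_i'(A_k')
    \le c_i(g(A_k'))\;.
\]
Thus, the bundles $g(A_k')$ form the required redistribution.
\end{proof}

\subsection{Lone Divider}

In the lone divider method \cite{Steinhaus,Kuhn,AS}, one of the remaining agents
splits the remaining items into one bundle per remaining agent. A bipartite
graph records who would accept which bundle. A matching in this graph is
\emph{envy-free} if no unmatched agent is adjacent to a matched bundle. The
agents of such a matching leave with their bundles, and the others continue. The
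following result of Aigner-Horev and Segal-Halevi guarantees progress.

\begin{lemma}[\cite{AS}]\label{lem:efm}
A bipartite graph with $r\ge1$ agents and $r$ bundles, in which every bundle is
adjacent to some agent, has a non-empty envy-free matching.
\end{lemma}

Our graphs will all be of one form. Each bundle $B_k$ carries an
\emph{allowance} $\delta_k\ge0$, and agent $i$ \emph{qualifies} for $B_k$ if
\[
    s_i(B_k)\le\delta_k\;.
\]
The \emph{qualification graph} joins each agent to the bundles she qualifies
for. Unlike in the usual method, agents may exchange bundles after they have
left. The next observation limits where a bundle can end up.

\begin{observation}\label{obs:layers}
Consider $n$ bundles and a set $S\subseteq N$. Suppose that there are $n-|S|$
bundles for which no agent in $S$ qualifies. Then every perfect matching in the
qualification graph assigns the other $|S|$ bundles to agents in $S$.
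\end{observation}

Indeed, the $n-|S|$ bundles use up all the agents outside $S$.

\section{Existence}\label{sec:existence}

In this section, we prove that an ex-ante proportional lottery over admissible
allocations always exists. We first reduce the task to finding a single
allocation of low total cost, by a standard duality argument. For an allocation
$A$, write $s(A)=(s_1(A_1),\dots,s_n(A_n))$.

\begin{lemma}\label{lem:duality}
Let $\mathcal{A}$ be a set of allocations. Suppose that for every
$w\in\mathbb{R}^n_{>0}$, some $A\in\mathcal{A}$ has $w\cdot s(A)\le0$. Then there
is an ex-ante proportional lottery over at most $n$ allocations from
$\mathcal{A}$.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of the finitely many vectors $s(A)$ with
$A\in\mathcal{A}$. If $K$ is disjoint from the non-positive orthant, then the
separation theorem gives $w\ge0$ with $w\cdot s(A)>0$ for all $A\in\mathcal{A}$.
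These strict inequalities survive a small increase of every $w_i$, contradicting
the assumption. Hence, the linear program
\begin{equation}\label{eq:lp}
    \text{minimise } t\quad\text{subject to}\quad
    \sum_{A\in\mathcal{A}}\lambda_As_i(A_i)\le t\;\;(i\in N),\qquad
    \sum_{A\in\mathcal{A}}\lambda_A=1,\qquad\lambda\ge0
\end{equation}
has optimum at most $0$. It has $|\mathcal{A}|+1$ variables and only $n+1$
constraints besides $\lambda\ge0$. At an optimal vertex, at most $n$ of the
$\lambda_A$ are therefore non-zero.
\end{proof}

The weights can be absorbed into the costs. Thus, we need an admissible
allocation with $\sum_i s_i(A_i)\le0$ in instances where the costs of different
agents may be on very different scales. The next lemma explains why we use
allowances that depend on the bundle but not on the agent. Its proof resembles
the cycle arguments used for envy-freeness with subsidies \cite{HalpernShah}.

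\begin{lemma}\label{lem:matching}
Let $B_1,\dots,B_n$ be a partition of $M$ with allowances, whose qualification
graph has a perfect matching. Let $A$ be the allocation given by a perfect
matching of minimum total cost in this graph. Then $\sum_i s_i(A_i)\le0$.
\end{lemma}

\begin{proof}
Draw an arc from agent $i$ to agent $k$ whenever $s_i(A_k)<s_k(A_k)$. Since $k$
qualifies for $A_k$, so does $i$ in this case. Suppose that the arcs contain a
cycle. Giving each agent on the cycle the bundle of her successor yields another
perfect matching, with a smaller total excess. Total excess and total cost
differ by the constant $\sum_ip_i$, so this is impossible.

Consequently, some agent $z$ has no outgoing arc. That is,
$s_k(A_k)\le s_z(A_k)$ for every $k$, and
\[
    \sum_{k\in N}s_k(A_k)\le\sum_{k\in N}s_z(A_k)=c_z(M)-np_z=0\;.\qedhere
\]
\end{proof}

We have little control over which matching Lemma~\ref{lem:matching} selects.
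What we need is therefore a partition with allowances for which a perfect
matching exists, and \emph{every} perfect matching is admissible. Large
allowances help with the first requirement and small ones with the second.

Algorithm~\ref{alg:divider} meets both. It maintains a set $S$ of \emph{active}
agents, and lets every agent provisionally hold one bundle. Before placing a
chore, it retires as many agents as are needed to make the active agents
strongly connected, in the sense of line~\ref{line:graph}. The retired agents
and their bundles form an envy-free matching. The divider is then the active
agent who can take the chore with the least excess. She adds it to her cheapest
bundle, and the allowance of that bundle is set just high enough for her to
qualify.

\begin{algorithm}[t]
\caption{Lone divider with one divider per chore}
\label{alg:divider}
\begin{algorithmic}[1]
\REQUIRE An ordered instance
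\ENSURE An admissible allocation $A$ with $\sum_i s_i(A_i)\le0$
\STATE $S=N$; for each $k\in N$, let agent $k$ hold $B_k=\emptyset$, with
       $\delta_k=0$
\FOR{$j=1,\dots,m$}
  \STATE let $D$ be the digraph on $S$ with an arc $i\to i'$ if $i$ qualifies
         for the bundle held by $i'$\label{line:graph}
  \STATE replace $S$ by a strongly connected component of $D$ with no outgoing
         arcs\label{line:retire}
  \STATE select $d\in S$ and $k\in\{1,\dots,n\}$ minimising
         $s_d(B_k\cup\{j\})$\label{line:select}
  \IF{$B_k$ is held by an agent $i\ne d$}
    \STATE find a cycle in $D$ through the arc $d\to i$, and give each agent on
           it her successor's bundle\label{line:rotate}
  \ENDIF
  \STATE $B_k=B_k\cup\{j\}$ and $\delta_k=\max\{0,s_d(B_k)\}$\label{line:add}
\ENDFOR
\RETURN a minimum-cost perfect matching in the qualification graph of all $n$
        agents and bundles\label{line:return}
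\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariants}
Every step of Algorithm~\ref{alg:divider} can be carried out. After each
execution of line~\ref{line:retire} and of line~\ref{line:add},
\begin{enumerate}[label=(\arabic*)]
    \item every agent qualifies for the bundle she holds; and
    \item no agent in $S$ qualifies for a bundle held by an agent outside $S$.
\end{enumerate}
Moreover, once an agent has left $S$, the bundle she holds and its allowance do
not change during the loop.
\end{lemma}

\begin{proof}
Both properties hold initially, since $s_i(\emptyset)\le0$ and $S=N$. Assume
that they hold at the start of an iteration. Every non-empty digraph has a
strongly connected component without outgoing arcs. By the definition of $D$,
the agents in this component do not qualify for the bundles of the agents who
leave $S$. Hence, both properties hold after line~\ref{line:retire}.

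The bundle $B_k$ selected on line~\ref{line:select} is the cheapest of $n$
disjoint bundles for $d$, so $c_d(B_k)\le p_d$. As $\delta_k\ge0$, agent $d$
qualifies for $B_k$. By~(2), it is held by an agent $i\in S$. If $i\ne d$, then
$d\to i$ is an arc within the strongly connected set $S$, and lies on a cycle
within $S$. Each agent on the cycle qualifies for the bundle she receives on
line~\ref{line:rotate}. Afterwards $d$ holds $B_k$, and line~\ref{line:add}
ensures that she still qualifies for it. These steps affect only bundles held
within $S$. Thus, both properties are preserved and the final claim holds.

By~(1), a perfect matching exists on line~\ref{line:return}.
\end{proof}

We now use the selection of the divider. It implies that any recipient of a
bundle is treated at least as well as if she had been the divider herself, unless
she is within her proportional share anyway. Let $B^j_1,\dots,B^j_n$ denote the
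bundles at the start of iteration $j$. They partition $\{1,\dots,j-1\}$.

\begin{lemma}\label{lem:recipient}
Let $A$ be given by any perfect matching in the final qualification graph. If
$c_i(A_i)>p_i$ and $j$ is the last chore that was added to $A_i$, then
\[
    c_i(A_i)\le\min_{\ell}c_i(B^j_\ell)+c_i(j)\;.
\]
\end{lemma}

\begin{proof}
Let $S$, $d$ and $k$ be as on line~\ref{line:select} of iteration $j$, so that
$A_i=B_k^j\cup\{j\}$. By Lemma~\ref{lem:invariants}, the $n-|S|$ bundles held
outside $S$ at this time already have their final contents and allowances, no
agent in $S$ qualifies for them, and $B_k$ is not one of them.
Observation~\ref{obs:layers} gives $i\in S$.

The final allowance of $A_i$ is the one set in iteration $j$. Since $i$
qualifies for $A_i$,
\[
    0<s_i(A_i)\le\max\{0,s_d(A_i)\}\;,
\]
and so $s_i(A_i)\le s_d(A_i)$. Agent $i$ was a candidate on
line~\ref{line:select}, which means that
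$s_d(A_i)\le s_i(B^j_\ell\cup\{j\})$ for every $\ell$. Adding $p_i$ to the
resulting inequality $s_i(A_i)\le s_i(B^j_\ell\cup\{j\})$ gives the claim.
\end{proof}

The bound in Lemma~\ref{lem:recipient} is the one that arises in greedy
scheduling. The next lemma is in essence Graham's analysis \cite{Graham}, as
extended to the APS by Feige and Huang \cite{FH}. We prove it because it matters
here that the partition is arbitrary: it was built by other agents.

\begin{lemma}\label{lem:graham}
In an ordered instance, let $C_1,\dots,C_n$ be any partition of
$\{1,\dots,j-1\}$, where $j\in M$. Then, for every agent $i$,
\[
    \min_\ell c_i(C_\ell)+c_i(j)\le\frac{4n-1}{3n}\aps_i\;.
\]
\end{lemma}

\begin{proof}
First, assume that $c_i(j)\le\aps_i/3$. The cheapest bundle costs at most
$p_i-c_i(j)/n$. By~\eqref{eq:aps}, the left-hand side is then at most
\[
    p_i+\frac{n-1}{n}c_i(j)\le\Big(1+\frac{n-1}{3n}\Big)\aps_i
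    =\frac{4n-1}{3n}\aps_i\;.
\]

Next, assume that $c_i(j)>\aps_i/3$. We show that the left-hand side is at most
$\aps_i$. Suppose instead that $c_i(C_\ell)+c_i(j)>\aps_i$ for every $\ell$.
Give score $2$ to each chore $e<j$ with $c_i(e)+c_i(j)>\aps_i$, score $1$ to the
other chores in $\{1,\dots,j\}$, and score $0$ to the rest. No $C_\ell$ is empty,
by~\eqref{eq:aps}, and if $C_\ell$ is a single chore, then that chore has score
$2$. Thus, each $C_\ell$ has score at least $2$. Counting chore $j$, the total
score is at least $2n+1$.

Choose prices proportional to the scores. A bundle of price at least $1/n$ has
score at least $3$. It therefore contains either three chores from
$\{1,\dots,j\}$, or two such chores of which one has score $2$. Each of these
chores costs at least $c_i(j)$, so in both cases the bundle costs more than
$\aps_i$. This contradicts the definition of $\aps_i$.
\end{proof}

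We can now assemble the allocation that Lemma~\ref{lem:duality} asks for.

\begin{theorem}\label{thr:single}
Every instance has an admissible allocation $A$ with
$\sum_ic_i(A_i)\le\sum_ip_i$, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:divider} on the ordered version of the instance, and let
$A$ be its output. By Lemmas~\ref{lem:invariants} and~\ref{lem:matching}, its
total cost is at most $\sum_ip_i$.

An agent with $c_i(A_i)\le p_i$ meets both conditions of admissibility,
by~\eqref{eq:aps}. Consider any other agent $i$, and let $j$ be the last chore
added to $A_i$. Lemmas~\ref{lem:recipient} and~\ref{lem:graham} give
$c_i(A_i)\le\frac{4n-1}{3n}\aps_i$. Furthermore, $j$ is a cheapest chore in
$A_i$, and bundles only grow. For every $e\in A_i$, Lemma~\ref{lem:recipient}
thus yields
\[
    c_i(A_i\setminus\{e\})\le c_i(A_i)-c_i(j)\le\min_\ell c_i(B^j_\ell)
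    \le\min_\ell c_i(A_\ell)\;,
\]
so $i$ is EFX-satisfied. Lemma~\ref{lem:ordered} carries all of these guarantees
over to the original instance.

Each iteration takes $O(n^2)$ arithmetic operations if the cost of every bundle
to every agent is stored. Line~\ref{line:return} is an assignment problem. Note
that the algorithm never computes an APS or an MMS.
\end{proof}

\begin{theorem}\label{thr:existence}
For any $n$ agents with additive costs, there is an ex-ante proportional lottery
over at most $n$ admissible allocations. In particular, each of its outcomes is
PROPX, $\frac{4n-1}{3n}$-approximate APS and $\frac{4n-1}{3n}$-approximate MMS.
\end{theorem}

\begin{proof}
Let $w\in\mathbb{R}^n_{>0}$, and apply Theorem~\ref{thr:single} to the costs
$w_ic_i$. The resulting allocation $A$ is admissible also for the costs $c_i$,
and has $w\cdot s(A)\le0$. The claim follows from Lemma~\ref{lem:duality}.
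\end{proof}

Neither the ex-ante guarantee nor the number of allocations can be improved.
Identical agents cannot all pay less than their proportional share in
expectation, and a single chore of positive cost must go to each agent with
probability $1/n$. The analysis of Algorithm~\ref{alg:divider} is also tight.
For identical agents, it places each chore in a cheapest bundle. On Graham's
instance \cite{Graham}, with costs $2n-1,2n-1,\dots,n+1,n+1,n,n,n$, this creates
a bundle of cost $4n-1$, while $p_i=\aps_i=\mu_i=3n$.

\section{Computing the Lottery}\label{sec:computation}

The linear program~\eqref{eq:lp} has one variable per admissible allocation, so
Theorem~\ref{thr:existence} does not by itself give an efficient algorithm.
However, Theorem~\ref{thr:single} can serve as a separation oracle that singles
out polynomially many of the variables. This use of the ellipsoid method is
familiar from randomised rounding \cite{CV}.

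We rely on the following fact \cite[Chapter~6]{GLS}. Let a rational polyhedron
be given by a separation oracle, together with a bound on the encoding length of
each of its defining inequalities. Then a deterministic algorithm decides
whether it is empty, using a number of steps and oracle calls that is polynomial
in the dimension and this bound.

\begin{theorem}\label{thr:poly}
For rational costs, a lottery as in Theorem~\ref{thr:existence} can be computed
in polynomial time.
\end{theorem}

\begin{proof}
For a set $\mathcal{A}$ of allocations, define
\[
    W(\mathcal{A})=\{w\in\mathbb{R}^n: w_i\ge1\text{ for all }i\in N,\;
    w\cdot s(A)\ge1\text{ for all }A\in\mathcal{A}\}\;.
\]
Each inequality has polynomial encoding length. Let $\mathcal{A}$ be the set of
admissible allocations. For any rational $w$, we can find a violated inequality
of $W(\mathcal{A})$ in polynomial time. Either some $w_i<1$, or
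Theorem~\ref{thr:single}, applied to the costs $w_ic_i$, returns
$A\in\mathcal{A}$ with $w\cdot s(A)\le0$.

Run the ellipsoid method with this oracle. It concludes that $W(\mathcal{A})$ is
empty, having seen a set $\mathcal{A}'\subseteq\mathcal{A}$ of polynomially many
allocations. Every answer it received is also a valid answer for
$W(\mathcal{A}')$, so this polyhedron is empty as well.

If some $w\in\mathbb{R}^n_{>0}$ had $w\cdot s(A)>0$ for all $A\in\mathcal{A}'$,
then a large multiple of $w$ would lie in $W(\mathcal{A}')$. Hence,
$\mathcal{A}'$ satisfies the assumption of Lemma~\ref{lem:duality}. The
program~\eqref{eq:lp} for $\mathcal{A}'$ has polynomial size, and an optimal
vertex of it is the desired lottery.
\end{proof}

\section{Constrained Fair Allocation}\label{sec:constraints}

In this section, a matroid on $M$ is given, and an allocation is \emph{feasible}
if each of its bundles is independent. We assume that a feasible allocation
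exists, and take the minimum in the definition of $\mu_i$ over the feasible
allocations only. Writing $h_i=\max_jc_i(j)$, we still have $p_i\le\mu_i$ and
$h_i\le\mu_i$.

Placing one chore at a time may now lead to a partial allocation that cannot be
completed. We therefore let each divider partition all the remaining chores. The
first lemma shows that she can do so evenly. It is sharper for
\emph{base-orderable} matroids. In these, any two bases $I^*$ and $J^*$ admit a
bijection $\varphi:I^*\to J^*$ such that both $I^*-e+\varphi(e)$ and
$J^*-\varphi(e)+e$ are bases, for every $e\in I^*$. Partition, laminar and
transversal matroids are base-orderable. Similar swaps have been used for
identical agents by Biswas and Barman \cite{BB}.

\begin{lemma}\label{lem:balance}
Let $R\subseteq M$ be the union of $r$ disjoint independent sets, where
$1\le r\le n$, and let $c_i(R)\le rp_i$. Then $R$ has a partition into $r$
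independent sets, each of cost at most $2p_i+h_i$ to agent $i$. If the matroid is
base-orderable, this bound can be replaced by $p_i+(1-1/n)h_i$.
\end{lemma}

\begin{proof}
Write $c=c_i$ and $h=h_i$. Take a partition of $R$ into $r$ independent sets
that minimises the sum of their squared costs. Let $I$ be its most costly set
and $J$ its cheapest, so that $c(J)\le p_i$. No exchange that keeps both sets
independent can move a net cost of $t$ from $I$ to $J$ with $0<t<c(I)-c(J)$, as
this would lower the sum of squares.

Suppose that $c(I)>2c(J)+h$. Let $X\subseteq I$ be inclusion-minimal with
$c(X)>c(J)$. Then $c(X)\le c(J)+h$. We claim that for some $Y\subseteq J$, both
$(I\setminus X)\cup Y$ and $(J\setminus Y)\cup X$ are independent. This is the
multiple exchange property \cite{Greene,Woodall}. To verify it for independent
sets, consider the two matroids obtained by contracting $I\setminus X$ and $X$,
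respectively. By submodularity, their ranks on any $Z\subseteq J$ sum to
\[
    \rk(Z\cup(I\setminus X))+\rk(Z\cup X)-|I|
    \ge\rk(Z\cup I)+\rk(Z)-|I|\ge|Z|\;.
\]
By the matroid partition theorem \cite{Edmonds}, this condition implies that $J$
splits into a set $Y$ independent in the first matroid and a set independent in
the second. The exchange of $X$ and $Y$ moves a cost of $t=c(X)-c(Y)$, where
$0<t\le c(J)+h<c(I)-c(J)$. This is a contradiction, so $c(I)\le2p_i+h$.

Now let the matroid be base-orderable, and suppose that $c(I)-c(J)>h$. Extend
$I$ and $J$ to bases $I^*$ and $J^*$, with bijection $\varphi$. For $e\in I$,
let $Y_e=\{\varphi(e)\}\cap J$. These sets are disjoint subsets of $J$ and
$c(J)<c(I)$, so $c(e)>c(Y_e)$ for some $e\in I$. Exchanging $\{e\}$ and $Y_e$
produces subsets of the bases $I^*-e+\varphi(e)$ and $J^*-\varphi(e)+e$. It moves
a cost of $t$ with $0<t\le h$, again a contradiction. Thus, every set in the
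partition costs at least $c(I)-h$. It follows that $rc(I)-(r-1)h\le rp_i$, and
so $c(I)\le p_i+(1-1/n)h$.
\end{proof}

\begin{theorem}\label{thr:matroid}
Under any matroid constraint that admits a feasible allocation, there is an
ex-ante proportional lottery over at most $n$ feasible $3$-approximate MMS
allocations. For base-orderable matroids, the factor can be lowered to $2-1/n$.
\end{theorem}

\begin{proof}
Let $x_i$ be the applicable bound from Lemma~\ref{lem:balance}. Then
$p_i\le x_i\le3\mu_i$ in general, and $p_i\le x_i\le(2-1/n)\mu_i$ in the
base-orderable case. As $x_i$ scales with $c_i$, Lemma~\ref{lem:duality} reduces
the claim to finding a feasible allocation with $c_i(A_i)\le x_i$ for all $i$
and $\sum_is_i(A_i)\le0$.

We proceed in rounds, with a set $S$ of active agents and a set $R$ of remaining
chores, starting from $S=N$ and $R=M$. We maintain that $R$ is the union of $|S|$
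disjoint independent sets, and that $c_i(R)\le|S|p_i$ for all $i\in S$.

In each round, the divider is the agent $d\in S$ with the smallest value of
$x_d-p_d$. By Lemma~\ref{lem:balance}, she can partition $R$ into $|S|$
independent sets of cost at most $x_d$ to her. Give each of them the allowance
$\delta=x_d-p_d\ge0$. She then qualifies for all of them, so
Lemma~\ref{lem:efm} provides a non-empty envy-free matching between $S$ and
these bundles. The matched bundles are fixed, with allowance $\delta$, and the
matched agents leave $S$. The new set $R$ is the union of the unmatched bundles.
An agent $i$ who stays qualifies for none of the fixed bundles, so each of them
costs her more than $p_i$. Both invariants are therefore preserved.

When $S$ is empty, the fixed bundles partition $M$, and their qualification
graph has a perfect matching. Let $A$ be given by one of minimum cost. It is
feasible, and $\sum_is_i(A_i)\le0$ by Lemma~\ref{lem:matching}. Finally, consider
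a bundle fixed in a round with active set $S$ and allowance $\delta$. No agent in
$S$ qualifies for any of the $n-|S|$ bundles fixed in earlier rounds. By
Observation~\ref{obs:layers}, the bundle goes to an agent $i\in S$. The selection
of the divider gives $c_i(A_i)\le p_i+\delta\le x_i$.
\end{proof}

The matroid enters this proof only through Lemma~\ref{lem:balance}. Akrami, Liu,
Raj and V\'egh \cite{ALRV} showed that in every matroid, disjoint bases can be
balanced to within one element with respect to a given subset. A weighted
version of their theorem would give the factor $2-1/n$ for all matroids. We
understand that such a version has been announced, but we do not rely on it.

\section{Conclusion}

We have shown that for chores, ex-ante proportionality can be added to PROPX and
to the $(4n-1)/(3n)$ guarantee for the APS without weakening either. The argument
rests on two properties of the allowances. They are common to all agents, which
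bounds the total cost, and they are set by the most restrictive active agent,
which keeps every perfect matching fair.

We leave three questions open. The first is whether the factor for the MMS can be
brought down to the deterministic $13/11$. We do not know whether ex-ante
proportionality has any cost at all in this respect. An improvement requires a
different way of building the bundles, as Algorithm~\ref{alg:divider} is no
better than greedy scheduling when the agents are identical.

The second is whether every agent can be made EEFX-satisfied in every outcome.
Our lottery guarantees this only for the agents who exceed their proportional
share. The third is whether ex-ante proportionality can be strengthened to
ex-ante envy-freeness. Lemma~\ref{lem:duality} has an analogue for that notion,
but its objective involves each agent's costs for the bundles of the others,
which neither Lemma~\ref{lem:ordered} nor Lemma~\ref{lem:matching} controls.

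\end{document}
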